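\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Unilateral tilings by cubes]{Locally finite unilateral tilings of three-space by cubes have at most three sizes of tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all locally finite tilings of $\R^3$ by cubes of arbitrary sizes in which no two cubes have a complete face in common. One of them is a counterexample to B\"olcskei's conjecture on the uniqueness of the equitransitive tiling of this kind with two sizes. We also prove that, for parallel cubes in any given dimension, the conjecture holds for all but finitely many ratios of the two sizes.
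\end{abstract}

\maketitle


\section{Introduction and main results}

\emph{In which ways can Euclidean space be tiled by cubes if no two of them may have a complete facet in common?} For congruent cubes this is Keller's problem \cite{keller}. For cubes of two sizes it is the subject of a conjecture of B\"olcskei \cite{bolcskei}. We answer the question for locally finite tilings of $\R^3$ with arbitrary sizes, and we decide the conjecture.

A \emph{tiling} of $\R^d$ by cubes is a family of closed cubes, the \emph{tiles}, that cover $\R^d$ and do not overlap. The \emph{size} of a cube is its edge length. Two tiles are \emph{neighbours} if their intersection has dimension $d-1$. A tiling is \emph{unilateral} if no facet of a tile is a facet of another tile. It is \emph{equitransitive} if its symmetry group is transitive on the tiles of each size, and \emph{periodic} if it is invariant under $d$ independent translations. It is \emph{locally finite} if each bounded set meets only finitely many tiles, which is automatic when the sizes have a positive lower bound. We speak of \emph{parallel cubes} if all edges are parallel to the coordinate axes.

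The classical example is the following. Let $d\ge2$, let $p,q>0$ be distinct, and let $M$ be a signed permutation matrix of determinant $1$ whose permutation is a cycle of length $d$. Centre parallel cubes of sizes $q$ and $p$ at the points of
$$
(qI+pM)\Z^d \quad\text{and}\quad (qI+pM)\big(\Z^d+(\tfrac12,\ldots,\tfrac12)\big),
$$
respectively. This is a unilateral and equitransitive tiling \cite[Section~2]{fuhrer} (see also \cite{kolountzakis}). All admissible $M$ are conjugate under signed permutations, so its congruence class $\mathcal{R}_d(p,q)$ does not depend on $M$. It is known as the Pythagorean tiling if $d=2$ and as the Rogers filling if $d=3$.

In $\R^3$ there are more examples. Let $\alpha,\beta>0$ with $\alpha+\beta=1$, and let $\Lambda$ be the lattice of rank two generated by
$$
g_1=(1,-\alpha,-\beta),\qquad g_2=(-\beta,1,-\alpha),\qquad g_3=(-\alpha,-\beta,1).
$$
Choose points $w_n\in\R^3$, $n\in\Z$, such that every \emph{step} $w_{n+1}-w_n$ is $(1,\beta,0)$ or $(1,0,\alpha)$. The associated \emph{stacking} consists of the following cubes, where $n\in\Z$ and $\lambda\in\Lambda$:
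\begin{equation}\label{eq_stacking}
\begin{array}{ll}
w_n+\lambda+[0,1]^3, &\\
w_n+\lambda+(1,0,\alpha)+[0,\beta]^3 & \text{if } w_{n+1}-w_n=(1,\beta,0),\\
w_n+\lambda+(1,\beta,0)+[0,\alpha]^3 & \text{if } w_{n+1}-w_n=(1,0,\alpha).
\end{array}
\end{equation}
The unit cubes with a fixed $n$ form a \emph{layer}. Constant steps give the Rogers filling.

Unilateral tilings by congruent parallel cubes exist if and only if $d\ge8$ \cite{perron,lagarias,mackey,brakensiek}. Unilateral tilings of the plane by unequal squares are abundant, see e.g.\ \cite{martini}. For unequal cubes in higher dimensions the closest earlier results are the following, which we quote as they are reported in \cite{fuhrer}.

\begin{theorem}\label{thm_old}
{\bf (a)} For $d\ge3$, every tiling of $\R^d$ by cubes of integer sizes has two neighbouring cubes of equal size \cite{dawson}.

{\bf (b)} $\mathcal{R}_d(p,q)$ is the only unilateral lattice tiling of $\R^d$ by cubes of the two sizes $p$ and $q$ \cite{fuhrer}.
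\end{theorem}

B\"olcskei conjectured that \emph{in every dimension there is precisely one equitransitive unilateral tiling by cubes of two sizes} (\cite{bolcskei}, see \cite[Conjecture~1]{fuhrer}). Theorem~\ref{thm_old}(b) is the case in which the translations alone are transitive on each size.

Our main result needs no assumption on symmetry, on the number of sizes, or on a lower bound for them.

\begin{theorem}\label{thm_main}
A locally finite tiling of $\R^3$ by cubes is unilateral if and only if it is similar to a stacking. In particular, such a tiling has two or three sizes of tiles, and in the latter case the largest size is the sum of the other two.
\end{theorem}

This contains Keller's theorem for $d=3$. It also removes the integrality from Theorem~\ref{thm_old}(a), even when there are arbitrarily small tiles.

\begin{corollary}\label{cor_perfect}
Every locally finite tiling of $\R^3$ by cubes, and every locally finite tiling of $\R^d$, $d\ge4$, by parallel cubes, has two neighbours of equal size.
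\end{corollary}

To state the answer to B\"olcskei's conjecture, let $E_d$ be the set of all ratios $p/q\in(0,1)$ for which $\R^d$ has an equitransitive unilateral tiling by parallel cubes of the two sizes $p$ and $q$ other than $\mathcal{R}_d(p,q)$. Here and below both sizes are required to occur. The conjecture predicts $E_d=\emptyset$.

\begin{theorem}\label{thm_two}
Let $d\ge2$.

{\bf (a)} If $p/q$ is irrational, then $\mathcal{R}_d(p,q)$ is the only periodic unilateral tiling of $\R^d$ by parallel cubes of the two sizes $p$ and $q$.

{\bf (b)} $E_d$ is a finite set of rational numbers.

{\bf (c)} $E_3=\left\{\frac12\right\}$.
\end{theorem}

So the conjecture is false as stated, but for parallel cubes it is true in each dimension apart from finitely many ratios. Part (c) also shows that the uniqueness theorem for $d=3$ from \cite{bolcskei}, in the form quoted in \cite{fuhrer}, needs the proviso $q\ne2p$. For this reason we verify the counterexample in two ways in Subsection~\ref{sub_stack}.

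The proof of Theorem~\ref{thm_main} follows the plan by which Richter and Wirth \cite{richter}, building on Scherer \cite{scherer}, classified the tilings by equilateral triangles that have no shared sides and no arbitrarily small tiles. (For the whole plane this was done independently by Pach and Tardos \cite{pach}.) One finds a local defect that reproduces itself with a definite loss of size, so that no smallest tile is needed. Then one shows that tilings without defects are rigid. In \cite{richter} sizes are forced to be equal by a mean value property on a recurrent directed graph. Here its place is taken by an inequality along directed cycles of length six (Lemma~\ref{lem_cycle}). Our descent loses a constant factor in each step, like the classical one for dissections of a cube \cite{brooks}, and this is why local finiteness suffices. The two classifications are also linked geometrically: the plane $x+y+z=1$ cuts a stacking with $w_0=0$ in one of the exceptional tilings of \cite[Figure~1]{richter}.

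For parts (a) and (b) of Theorem~\ref{thm_two} we use $\Q$-linear maps of $\R$, a device going back to Dehn \cite{dehn}, and the Fourier criterion for tilings as in \cite{kolountzakis}. This argument does not identify the exceptional ratios.

\begin{problem}
Determine $E_d$ for $d\ge4$.
\end{problem}


\section{Proofs}


\subsection{Stackings}\label{sub_stack}

We call $x$ the \emph{position} of the cube $x+[0,s]^d$.

\begin{lemma}\label{lem_stack}
Every stacking is a unilateral tiling of $\R^3$. The stacking with $\alpha=\beta=\frac12$ and alternating steps is equitransitive and is not a Rogers filling.
\end{lemma}

\begin{proof}
Suppose first that all steps are $(1,\beta,0)$. The lattice $\Lambda+\Z(1,\beta,0)$ has the basis $(1,\beta,0)$, $(0,1,\beta)$, $(\beta,0,1)$, and \eqref{eq_stacking} is the tiling $\mathcal{R}_3(\beta,1)$. Give the unit cubes in \eqref{eq_stacking} the level $n$ and the others the level $n+\frac12$. The face $x=1$ of $[0,1]^3$ is covered by the cubes at the positions $g_1$, $(1,0,\alpha)$ and $(1,\beta,0)$. The face $x=1+\beta$ of the second of these is covered by the unit cube at $(1,\beta,0)-g_2$. So along a generic line parallel to the $x$-axis the level never decreases and skips no integer. Hence the line meets each layer in a segment, the segment of layer $n+1$ follows that of layer $n$, and the gap between them is exactly the part of the line in the cubes of level $n+\frac12$.

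Exchanging $y$ with $z$ and $\alpha$ with $\beta$ preserves $\Lambda$ and gives the same statement for the step $(1,0,\alpha)$. The statement involves only two consecutive layers and the cubes between them, so it holds in every stacking. Thus almost every point is covered exactly once. As a stacking is locally finite, it is a tiling. The coordinate sums of the positions of two congruent tiles differ by $0$ or by more than $1$, so the tiling is unilateral.

Now let $\alpha=\beta=\frac12$, $w_0=0$, $w_1=(1,\frac12,0)$, and let the steps alternate. The glide reflection $(x,y,z)\mapsto(x,z,y)+w_1$ is a symmetry that raises every level by $1$. Together with $\Lambda$ it gives equitransitivity. The positions of the unit cubes do not form a lattice, because $2w_1-w_2=(0,\frac12,-\frac12)$ is not one of them.
\end{proof}

Here is a direct check of the case $\alpha=\beta$. Double all lengths. The unit cells $v+[0,1]^3$, $v\in\Z^3$, with a given sum $v_1+v_2+v_3$ form three classes modulo $2\Lambda$, distinguished by $v_2-v_3 \bmod 3$. A layer of cubes of size $2$, with positions of sum $3n$ and class $c$, covers each cell of sum $3n+1$ or $3n+2$ once. It also covers the cells of class $c$ with sum $3n$ or $3n+3$. Either of the steps $(2,1,0)$ and $(2,0,1)$ changes the class. So the layers do not overlap, and for each sum $3n$ one class of cells is left for the cubes of size $1$.


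\subsection{Overhangs and hubs}\label{sub_hubs}

In Subsections~\ref{sub_hubs}--\ref{sub_rigid}, $\T$ is a locally finite unilateral tiling of $\R^3$ by parallel cubes.

Let $F$ be a face of a tile $A$ of size $a$. The neighbours of $A$ that meet $F$ in a set of positive area are the tiles \emph{on} $F$, and $F$ \emph{carries} them. We write $F=[0,a]^2$ in coordinates $(\xi,\eta)$ and identify each tile on $F$ with its face in the plane of $F$. Symbols like $(p-0,p+0)$ denote points very close to $(p,p)$ in the indicated quadrant.

We say that $F$ is \emph{overhung} at a point of its boundary if that point is an inner point of the square of some tile on $F$. An edge of $F$ is \emph{free} if $F$ is nowhere overhung along it. Since tiles do not overlap,
\begin{equation}\label{eq_one}
\text{at each point of an edge of $A$, at most one of its two faces is overhung.}
\end{equation}

For $0<t<a$, consider on each edge of $F$ the two points at distance $t$ from one of its ends. Let $N_t(F)$ be the number of these eight points at which $F$ is overhung. We use only \emph{generic} $t$. This means that $t\ne\frac a2$ and that, on all faces of $A$, neither $t$ nor $a-t$ is a coordinate of a vertex of a tile on that face. Let $N_0(F)$ be the value of $N_t(F)$ for all small $t>0$. By \eqref{eq_one},
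\begin{equation}\label{eq_24}
\sum_{F \text{ a face of } A}N_t(F)\le24 \qquad\text{for generic $t$ and for $t=0$.}
\end{equation}
Each corner of $F$ contributes $0$, $1$ or $2$ to $N_0(F)$, and we call this its \emph{weight}. It counts the edges at the corner that are crossed by the tile covering the corner. If the weight is $0$, this tile is \emph{aligned} with $A$. A face is \emph{covered} if it carries a single tile and that tile is larger than $A$ and aligned with it (see Figure~\ref{fig_faces}). Then two adjacent edges are free and the other two are completely overhung.

A tile is a \emph{hub} if each of its faces carries only one tile. The resulting arrangement is familiar from the small cubes of the Rogers filling (cf.\ \cite[Section~4]{fuhrer}).

\begin{lemma}\label{lem_hub}
Let $C$ be a hub of size $p$. Then all faces of $C$ are covered, and no neighbour of $C$ is a hub. The neighbours can be labelled $A_i$, $i\in\Z/6\Z$, with sizes $a_i$, such that the following holds.
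\begin{itemize}
\item[(i)] In suitable coordinates the face $[0,a_i]^2$ of $A_i$ that carries $C$ shows
\begin{gather*}
C=[0,p]^2,\qquad A_{i+1}=[p,p+a_{i+1}]\times[0,a_{i+1}],\\
A_{i+2}=[p-a_{i+2},p]\times[p,p+a_{i+2}].
\end{gather*}
\item[(ii)] The faces of $A_i$ adjacent to this face along $\eta=0$ and $\xi=0$ carry $A_{i-1}$ and $A_{i-2}$, respectively.
\item[(iii)] If all $a_i$ are equal, the reflection in the centre of $C$ maps $A_i$ to $A_{i+3}$.
\end{itemize}
\end{lemma}

\begin{proof}
By unilaterality the tile on a face of $C$ is larger than $C$. So it overhangs at least one edge from each pair of opposite edges of that face. There are twelve such pairs and twelve edges, so by \eqref{eq_one} it overhangs exactly one from each pair. Thus all faces are covered. Every neighbour of a hub is larger than the hub, so two hubs cannot be neighbours.

The tiles on the four faces parallel to a coordinate axis all overhang in the same sense of rotation about that axis. By the right-hand rule the three senses form a vector $(\pm1,\pm1,\pm1)$, and the rotations of $C$ permute these vectors transitively. Hence we may assume that $C=[0,p]^3$ and that $A_i$ sits in the corner of the orthant $O_i$, where
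\begin{align*}
O_1&=\{x\ge p,\,y\ge0,\,z\le p\}, & O_4&=\{x\le0,\,y\le p,\,z\ge0\},\\
O_2&=\{x\le p,\,y\ge0,\,z\le0\}, & O_5&=\{x\ge0,\,y\le p,\,z\ge p\},\\
O_3&=\{x\le p,\,y\ge p,\,z\ge0\}, & O_6&=\{x\ge0,\,y\le0,\,z\le p\}.
\end{align*}
For $i=1$ we read off (i) and (ii) with $(\xi,\eta)=(p-z,y)$. The symmetry $(x,y,z)\mapsto(p-y,p-z,p-x)$ of $C$ maps $O_i$ to $O_{i+1}$, and its third power is the reflection in the centre. This gives the other cases and (iii).
\end{proof}

We call a face $[0,a]^2$ \emph{split} if, in suitable coordinates, the tiles on it are
\begin{equation}\label{eq_split}
C=[0,p]^2,\qquad U=[p,p+a]\times[0,a],\qquad V=[p-v,p]\times[p,p+v]
\end{equation}
with $p<a<p+v$ and $p<v$. Its only free edge is $\eta=0$. A split face is \emph{regular} if $C$ is a hub whose six neighbours all have size $a$. In that case $v=a$. A tile is \emph{regular} if all its faces are regular. A \emph{defect} is a tile that is neither a hub nor regular.

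\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.45]
\fill[black!15] (0,0) rectangle (5,5);
\draw (0,0) rectangle (6.5,6.5);
\draw (.5,.5) node {\small $0$} (4.5,.5) node {\small $1$}
      (4.5,4.5) node {\small $2$} (.5,4.5) node {\small $1$};
\begin{scope}[xshift=12cm]
\fill[black!15] (0,0) rectangle (5,5);
\draw (0,0) rectangle (2,2) (2,0) rectangle (7,5) (-3,2) rectangle (2,7);
\draw (1.25,1.25) node {$C$} (3.8,2.5) node {$U$} (-1.4,4.5) node {$V$};
\draw (.4,.5) node {\small $0$} (4.5,.5) node {\small $1$}
      (4.5,4.5) node {\small $1$} (.5,4.5) node {\small $2$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A covered face and a split face (grey), with the weights of their corners.}
\label{fig_faces}
\end{figure}


\subsection{Clean tiles}

Call a tile $A$ \emph{$k$-clean} if its size is less than $2$ and the following holds. Every tile of size less than $1$ that can be reached from $A$ in at most $k$ moves, each leading to a neighbour of size less than $2$, is a hub. A neighbour of size less than $2$ of a $k$-clean tile is $(k-1)$-clean.

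\begin{lemma}\label{lem_cycle}
Let $C$ be a $2$-clean hub of size $p<1$ that has a neighbour of size less than $2$. Then all neighbours of $C$ have the same size.
\end{lemma}

\begin{proof}
It suffices to show that $a_i<2$ implies $a_{i+1}\le a_i$. Going once around the cycle then gives equality throughout. So let $A=A_i$ have size $a<2$. It is $1$-clean and not a hub. Hence $a\ge1$, and every tile on a face of $A$ has size at least $1$ or is a hub sitting in a corner of that face.

Let $t\in(a-1,1)$ be generic and put $S=\{t,a-t\}\subseteq(a-1,1)$. We claim that $N_t(F)\ge4$ for every face $F$ of $A$.

\emph{Case 1: $F$ carries a hub $[0,h]^2$ with $h>a-1$. } By Lemma~\ref{lem_hub}, $F$ also carries tiles $[h,h+u]\times[0,u]$ and $[h-v,h]\times[h,h+v]$ with $u,v\ge1$ and $v>h$. Let $s\in S$. The first tile overhangs $(a,s)$. The second overhangs $(0,s)$ if $s>h$ and $(s,a)$ if $s<h$. This gives four points.

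\emph{Case 2: all hubs on $F$ have size at most $a-1$. } Then the four segments $\xi=s$ and $\eta=s$, $s\in S$, in $F$ meet only tiles of size at least $1$. We are done if each segment has an overhung end. Suppose that $\eta=s$ has none. Since $a<2$, it meets a single tile $R=[0,a]\times[r,r+a]$. Here $r\ne0$ by unilaterality, and after a reflection we have $0<r<1$. Both segments $\xi=s'$, $s'\in S$, are overhung by $R$ at their upper ends. They are also overhung at their lower ends, because the tile just below $R$ on such a segment has size at least $1>r$.

The claim and \eqref{eq_24} give $N_t(F)=4$ for all faces. Now let $F$ be the face in Lemma~\ref{lem_hub}(i), choose $t>p$, and suppose that $a_{i+1}>a$. For $s\in S$, the tile $A_{i+1}$ overhangs $(a,s)$. The point $(s,a)$ is overhung by $A_{i+1}$ if $s>p$. If $s<p$, then $p>a-1$, and it is overhung by $A_{i+2}$. Finally, $A_{i+2}$ overhangs $(0,t)$. Thus $N_t(F)\ge5$, a contradiction.
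\end{proof}

\begin{proposition}\label{prop_local}
A $7$-clean tile is not a defect.
\end{proposition}

\begin{proof}
In the following steps $A$ is any tile that is as clean as stated, $a$ is its size, and $F=[0,a]^2$ is any of its faces.

\emph{Step 1. If $A$ is $3$-clean, then the weights on $F$ are $1,1,1,1$ or, in some order, $0,1,1,2$. }
By \eqref{eq_24} it is enough to show for every face $F$ that $N_0(F)\ge4$ and that at most one corner has weight $0$. This is clear if no corner has weight $0$ or if $F$ is covered. If $F$ carries a tile of size less than $1$, that tile is a $2$-clean hub, and $F$ is regular by Lemmas~\ref{lem_hub} and \ref{lem_cycle}. The assertion holds in that case, too. There remains the case
\begin{equation}\label{eq_case}
\text{$F$ carries a tile $C=[0,p]^2$ with $p<a$, and all tiles on $F$ have size at least $1$.}
\end{equation}
Every other tile on $F$ lies in $\{\xi\ge p\}$ or in $\{\eta\ge p\}$. Since $p+1>a$, it crosses $\xi=a$ or $\eta=a$, respectively. So the three corners other than $(0,0)$ have positive weight.

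The tiles containing $(p-0,p+0)$ and $(p+0,p-0)$ are distinct, so one of them does not contain $(p+0,p+0)$. By symmetry let this be the first one. It has the form $V=[p-v,p]\times[p,p+v]$. We have $v\ne p$, since otherwise $V$ and $C$ would share a face. If $v>p$, then $V$ gives the corner $(0,a)$ weight $2$. If $v<p$, the tile containing $(p-v-0,p+0)$ has its lower right vertex at $(p-v,p)$ and has size at least $1>p-v$. So this tile gives $(0,a)$ weight $2$. In both cases $N_0(F)\ge4$.

\emph{Step 2. If $A$ is $4$-clean and $F$ has a corner of weight $0$, then $F$ is covered or split. }
Only case \eqref{eq_case} needs attention. If $v<p$, the vertices $(p,p)$ and $(p-v,p)$ of $V$ are inner points of $F$. Then a face of the $3$-clean tile $V$ has two corners of weight $2$, contrary to Step~1. Hence $v>p$.

By Step~1 the corners $(a,0)$ and $(a,a)$ have weight $1$. The tile $U$ containing $(p+0,+0)$ crosses $\xi=a$ and covers the corner $(a,0)$. So it does not cross $\eta=0$, and $U=[p,p+u]\times[0,u]$. If another tile covered the corner $(a,a)$, then $V$ and $U$ would confine it to $\{\xi\ge p,\,\eta\ge u\}$, and the weight would be $2$. So $U$ covers that corner, and weight $1$ means $u=a$. Thus $F$ is split.

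A split face has only one free edge. Therefore \emph{a face of a $4$-clean tile with two adjacent free edges is covered.}

\emph{Step 3. If $A$ is $6$-clean and $F$ is split, then $F$ is regular. }
Use \eqref{eq_split} and add a third coordinate $\zeta$ such that $C=[0,p]^3$. The tile $C$ is $5$-clean. Its faces $\zeta=0$, $\xi=p$ and $\eta=p$ carry only $A$, $U$ and $V$, respectively. The tile $U$ overhangs the whole edge $\xi=\zeta=p$ of $C$. The tile $V$ overhangs the whole edges $\eta=\zeta=p$ and $\eta=p$, $\xi=0$.

By \eqref{eq_one}, the face $\zeta=p$ has two adjacent free edges. So it is covered, and it is overhung along its edges $\xi=0$ and $\eta=0$. Now the face $\xi=0$ has the free edges $\eta=p$ and $\zeta=p$. So it is covered, and it is overhung along $\eta=0$. Finally the face $\eta=0$ has the free edges $\xi=0$ and $\zeta=p$ and is covered as well. Thus $C$ is a hub.

If a neighbour $A_i$ of $C$ has size $a$, then it is $4$-clean, and its face carrying $C$ is split by Step~2. Comparing \eqref{eq_split} with Lemma~\ref{lem_hub}(i) gives $a_{i+1}=a$. Starting from $A$, we see that all six neighbours have size $a$.

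\emph{Step 4. If $A$ is $7$-clean, then $F$ is covered or regular. }
By the previous steps we only have to exclude the weights $1,1,1,1$. Assume that $F$ has these weights.

Suppose that a tile $R$ on $F$ is smaller than $A$. Then some vertex of $R$ is an inner point of $F$. So $A$ covers a corner of weight $2$ of a face $G$ of the $6$-clean tile $R$. By Steps 1--3, $G$ is regular or covered. In the first case $A$ and $R$ have equal sizes. In the second case they are aligned, and $F$ has a corner of weight $0$. Both are impossible. Hence all tiles on $F$ have size at least $a$.

By symmetry, the tile at the corner $(0,0)$ crosses $\xi=0$ but not $\eta=0$. Its size is $a$, for otherwise $(0,a)$ would have weight $2$. So it is $[r-a,r]\times[0,a]$ with $0<r<a$. The tile containing $(r+0,+0)$ crosses $\xi=a$ and covers the corner $(a,0)$. By the same reasoning it is $[r,r+a]\times[0,a]$. These two tiles share a face, a contradiction.

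\emph{Step 5. If $A$ is $7$-clean and has a regular face, then it has no covered face. }
By Lemma~\ref{lem_hub}(ii), the faces adjacent to a regular face along $\eta=0$ and $\xi=0$ carry tiles of size $a$, so they are not covered. This has two consequences. First, the number $k$ of covered faces is at most $3$. Second, the free edge of a regular face never belongs to a covered face.

Each covered face is completely overhung along two edges. By \eqref{eq_one} these $2k$ edges are distinct, and each is free for the other face containing it. So that face is covered, too. But $k\le3$ faces of a cube share at most $k$ edges. Hence $k=0$.

By Steps 4 and 5, a $7$-clean tile is a hub or regular.
\end{proof}


\subsection{The descent}

Defects play the part that $E$-configurations play in \cite{richter}.

\begin{lemma}\label{lem_descent}
$\T$ has no defects. It has regular tiles, and they all have the same size.
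\end{lemma}

\begin{proof}
For $b>0$, let $\mathcal{S}_b$ consist of the regular tiles of size $b$ and the hubs whose six neighbours have size $b$. By the definition of a regular face and by Lemma~\ref{lem_hub},
\begin{equation}\label{eq_spread}
\text{a neighbour of a tile of $\mathcal{S}_b$ belongs to $\mathcal{S}_b$ or is a defect of size $b$.}
\end{equation}

Let $A$ be a defect, and scale $\T$ so that $A$ has size $\frac32$. By Proposition~\ref{prop_local}, a chain of at most seven moves through tiles of size less than $2$ leads from $A$ to a tile of size $b<1$ that is not a hub. This last tile is a defect or belongs to $\mathcal{S}_b$. Since $A\notin\mathcal{S}_b$, \eqref{eq_spread} shows that the chain contains a defect of size $b$ in either case. All points of the chain are within distance $14\sqrt3$ of $A$.

Thus every defect of size $a$ has a defect of size less than $\frac23a$ in its $17a$-neighbourhood. Repeating this yields infinitely many tiles in a bounded set, which contradicts local finiteness. So there are no defects.

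Neighbours of hubs are not hubs, so there is a regular tile, say of size $b$. Any two tiles are joined by a chain of neighbours, as one sees along a generic segment. Now \eqref{eq_spread} gives $\T=\mathcal{S}_b$.
\end{proof}


\subsection{Tilings without defects}\label{sub_rigid}

\begin{proposition}\label{prop_parallel}
Every locally finite unilateral tiling $\T$ of $\R^3$ by parallel cubes is similar to a stacking.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_descent} we may assume that $\T$ consists of regular unit tiles and smaller hubs. On each face of a unit tile $A$, we call the tile $V$ of \eqref{eq_split} a \emph{diagonal neighbour} of $A$. The diagonal neighbours are exactly the neighbours $A+g$ for which $g$ has no zero coordinate, so the relation is symmetric. A diagonal neighbour covers a rectangle with sides $p$ and $1-p$ at the corner of weight $2$. Along the two edges at that corner, the face is overhung exactly on the sides of this rectangle.

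\emph{(A). Layers. } Each face of $A$ is overhung along a total length of $2$, and the edges of $A$ have total length $12$. By \eqref{eq_one}, almost every point of an edge of $A$ is therefore overhung for exactly one of its two faces.

After an isometry, $A=[0,1]^3$ and the diagonal neighbour on the face $x=1$ is $A+g_1$ for suitable $\alpha$ and $\beta$. It covers $0\le y\le\beta$, $0\le z\le\alpha$. So the face $y=0$ is overhung along its edge $x=1$ exactly for $z>\alpha$. Its diagonal neighbour must then cover $\alpha\le z\le1$, $\beta\le x\le1$, and hence it is $A-g_2$. In the same way each term of the cyclic sequence
$$
A+g_1,\quad A-g_2,\quad A+g_3,\quad A-g_1,\quad A+g_2,\quad A-g_3
$$
forces the next one. This applies to every unit tile. Consequently, \emph{if two unit tiles differ by one of the vectors $\pm g_i$, then all their translates by $\Lambda$ are tiles.}

\emph{(B). Consecutive layers. } Given $V=A+g_1$, there are two ways of completing the regular face $x=1$ of $A$. Either
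$$
U=A+(1,\beta,0),\qquad C=(1,0,\alpha)+[0,\beta]^3,
$$
or
$$
U=A+(1,0,\alpha),\qquad C=(1,\beta,0)+[0,\alpha]^3.
$$
Label the neighbours of the hub $C$ so that $A=A_1$ and $U=A_2$. By Lemma~\ref{lem_hub}(i), $A_5$ and $A_1$ are diagonal neighbours, so they differ by some $\pm g_i$. By Lemma~\ref{lem_hub}(iii), so do $A_2$ and $A_4$. By (A), all $U+\lambda$, $\lambda\in\Lambda$, are tiles. The face of $A+\lambda$ that carries $V+\lambda$ and $U+\lambda$ is regular, so its third tile is $C+\lambda$.

The centrally symmetric argument on the face $x=0$ shows that $A-(1,\beta,0)$ or $A-(1,0,\alpha)$ is a tile, together with all its translates by $\Lambda$. By induction in both directions, $\T$ contains a stacking. The stacking covers $\R^3$, so it equals $\T$.
\end{proof}


\subsection{Deformations of periodic tilings}

Now let $d\ge2$, and let $\T$ be a periodic tiling of $\R^d$ by parallel cubes with finitely many sizes. Write its tiles, without repetition, as
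\begin{equation}\label{eq_data}
x_j+Bm+[0,s_j]^d,\qquad j=1,\ldots,N,\quad m\in\Z^d,
\end{equation}
where $\det B>0$. We call $\omega=(B,(x_j),(s_j))$ the \emph{data} of $\T$. Each coordinate of a vertex of a tile is an integer linear form in $\omega$. Fix $r$ with $B[0,1]^d\subseteq[-r+2,r-2]^d$, and call the tiles meeting $[-r,r]^d$ \emph{central}. A \emph{variation} of $\omega$ is a real vector $\omega'$ of the same format that satisfies all equalities between vertex coordinates of central tiles that hold for $\omega$.

\begin{lemma}\label{lem_deform}
Let $\omega'$ be a variation of $\omega$ with positive sizes, and put $\omega_t=(1-t)\omega+t\omega'$. For all $t\in[0,1]$, the cubes \eqref{eq_data} with data $\omega_t$ form a tiling without repetition, and $\det B_t=\sum_j s_j(t)^d$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the sum of the indicator functions of these cubes. First let $t$ be small. Then the order of the finitely many vertex coordinates of central tiles is unchanged. So there is an increasing homeomorphism of $\R$, moving points by less than $1$, whose coordinatewise action takes the central tiles to their deformations. These deformations therefore cover $W=[-r+1,r-1]^d$ without overlap. The other tiles move by $O(t(1+\|m\|))$ and stay outside $W$. Since $B_t[0,1]^d\subseteq W$, periodicity gives $\Phi_t=1$ almost everywhere.

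It follows that $\det B_t=\sum_js_j(t)^d$ for small $t$. This is a polynomial identity, so it holds for all $t$, and $B_t$ is invertible for $t\in[0,1]$. The Fourier coefficients of $\Phi_t$ are
$$
\frac1{\det B_t}\sum_{j=1}^N s_j(t)^d\int_{[0,1]^d}\exp\Big(-2\pi i\big\langle k,B_t^{-1}(x_j(t)+s_j(t)y)\big\rangle\Big)\,dy,\qquad k\in\Z^d.
$$
They are real analytic on $[0,1]$ and constant for small $t$, hence constant. So $\Phi_t=1$ almost everywhere for all $t\in[0,1]$.
\end{proof}

The \emph{corner measure} of a cube $Q=x+[0,s]^d$ is
$$
\mu_Q=\partial_1\cdots\partial_d1_Q=\sum_{e\in\{0,1\}^d}(-1)^{e_1+\cdots+e_d}\,\delta_{x+se}.
$$
The corner measures of all tiles of $\T$ add up to zero. The next lemma rests on the standard bound for the minimum weight of a product code.

\begin{lemma}\label{lem_corners}
Let $\mathcal{F}$ be a finite non-empty set of congruent tiles of a unilateral tiling by parallel cubes. If $\mu=\sum_{Q\in\mathcal{F}}\mu_Q$ is supported on at most $2^d$ points, then $\mathcal{F}$ consists of a single tile.
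\end{lemma}

\begin{proof}
The indicator function of $\bigcup\mathcal{F}$ is, almost everywhere, the distribution function of $\mu$. So $\mu\ne0$. Moreover, $\mu$ has total mass zero on every line parallel to a coordinate axis.

A non-zero finitely supported signed measure with this property has at least $2^d$ points in its support, and equality holds only if the support is the vertex set of a box. This follows by induction on $d$. Indeed, at least two of its restrictions to hyperplanes $x_d=\text{const}$ are non-zero, and if there are only two, then one is a translate of the negative of the other.

Hence $\mu$ is a multiple of the corner measure of a box, and $\bigcup\mathcal{F}$ is this box. If $\mathcal{F}$ had more than one tile, a tile in a corner of the box would share a facet with the next tile along some edge of the box.
\end{proof}


\subsection{Two incommensurable sizes}

\begin{proposition}\label{prop_irrational}
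Let $\T$ be a periodic unilateral tiling of $\R^d$ by parallel cubes of two sizes $p$ and $q$ with $p/q\notin\Q$. Then $\T$ is congruent to $\mathcal{R}_d(p,q)$.
\end{proposition}

\begin{proof}
We speak of $p$-tiles and $q$-tiles and do not assume that $p<q$. Let $[0,q]^d$ be a tile. Choose a $\Q$-linear map $\varphi:\R\to\Q$ with $\varphi(p)=1$ and $\varphi(q)=0$. Put
$$
f_\varepsilon(x)=x-(1-\varepsilon)p\,\varphi(x),\qquad \varepsilon\ge0.
$$
We apply $f_\varepsilon$ to points coordinatewise and to cubes through their vertices. As $f_\varepsilon$ is $\Q$-linear, $f_\varepsilon(\omega)$ is a variation of $\omega$. By Lemma~\ref{lem_deform}, $f_\varepsilon(\T)$ is a tiling with the sizes $\varepsilon p$ and $q$ for every $\varepsilon>0$. Letting $\varepsilon\to0$, we see that $\det f_0(B)>0$ and that $f_0$ maps distinct $q$-tiles to non-overlapping cubes of size $q$. Each $p$-tile is mapped to a point.

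\emph{(A). Vertices. } Let $z$ be the image of a $p$-tile, and let $\mathcal{F}$ be the set of all $p$-tiles with image $z$. It is finite because $f_0(B)$ is invertible. The fibre $f_0^{-1}(z)$ contains all vertices of the tiles in $\mathcal{F}$ and no vertex of any other $p$-tile. It contains at most one vertex of each $q$-tile. At most $2^d$ of the $q$-tiles have a vertex there, since their images have the common vertex $z$ and do not overlap.

Restrict the identity $\sum_{Q\in\T}\mu_Q=0$ to the fibre and apply Lemma~\ref{lem_corners}. We find that $\mathcal{F}$ is a single tile, that exactly $2^d$ of the $q$-tiles have a vertex in the fibre, and that these vertices are the vertices of that single tile.

With the roles of $p$ and $q$ exchanged, the same argument shows that every vertex of a $q$-tile is a vertex of a $p$-tile. It also shows that no two $p$-tiles differ by a vector of $q\Z^d$, because the analogue of $f_0$ would map them to the same cube.

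\emph{(B). The lattice. } By (A), every vertex of the image of a $q$-tile under $f_0$ is a vertex of $2^d$ such images. So the images are exactly the cubes $qk+[0,q]^d$, $k\in\Z^d$. The $q$-tiles are thus
$$
qk+p\,u(k)+[0,q]^d,\qquad k\in\Z^d,
$$
for some $u:\Z^d\to\Q^d$ with $u(0)=0$. Put $Z_k=k+\{0,1\}^d$ and $\mathbf{1}=(1,\ldots,1)$. By (A), the $p$-tiles are the cubes with the vertex sets $q(k+\mathbf{1})+p\,u(Z_k)$. Hence $u$ maps each $Z_k$ bijectively onto a translate of $\{0,1\}^d$, and distinct $k$ give distinct translates.

If $Z_k$ and $Z_l$ have a common facet, their images are distinct and have at least $2^{d-1}$ common points. So the images meet in exactly a facet. Thus $u$ maps facets of $Z_k$ onto facets, and on $Z_k$ it agrees with an isometry whose linear part is a signed permutation matrix. The isometries for $Z_k$ and $Z_l$ agree on the common facet and send $Z_k$ and $Z_l$ to opposite sides of its image. So they coincide. Therefore $u(k)=Mk$ for a single signed permutation matrix $M$.

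\emph{(C). The matrix. } The tiling $f_\varepsilon(\T)$ consists of the translates of $[0,q]^d$ and $q\mathbf{1}+\varepsilon pM[0,1]^d$ by $(qI+\varepsilon pM)\Z^d$. Comparing volumes for small $\varepsilon$ gives the polynomial identity $\det(I+tM)=1+t^d$. A cycle of length $\ell$ of $M$ contributes a factor $1\pm t^\ell$ to this determinant. Putting $t=1$ shows that there is only one cycle and that $\det M=1$. So $\T$ is congruent to $\mathcal{R}_d(p,q)$.
\end{proof}


\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
In view of Lemma~\ref{lem_stack} and Proposition~\ref{prop_parallel}, it remains to show that all tiles of a locally finite unilateral tiling of $\R^3$ are parallel. Choose axes parallel to one tile, and let $K$ be the union of all axis-parallel tiles.

Consider a point on an edge of such a tile. Apart from a locally finite set of points, the tiles containing it form dihedral angles $\frac\pi2$ or $\pi$ along that edge. Those with angle $\frac\pi2$ are axis-parallel, and at most one has angle $\pi$. So outside a locally finite set, $K$ is locally empty, a half-space or the whole space. A plane remains connected when a locally finite set is removed. Hence the boundary of $K$ is a union of complete planes, and these cannot cross.

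If $K\ne\R^3$, some component of $K$ is therefore a slab or a half-space. Fill $\R^3$ with translates of the slab, or with the half-space and its mirror image. Shift the copies successively along their boundary planes so that no two tiles share a face. This is possible because only countably many shifts are forbidden each time. We obtain a locally finite unilateral tiling by parallel cubes in which some plane parallel to the faces meets the interior of no tile. By Proposition~\ref{prop_parallel} it is similar to a stacking. But a stacking admits no such plane: in each coordinate, the positions of the unit cubes of one layer include a two-sided progression with difference $\alpha<1$. So $K=\R^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_perfect}]
For $d=3$, either two tiles share a face, or the tiling is similar to a stacking, in which unit cubes differing by $g_1$ are neighbours. For $d\ge4$, apply this to the section by a generic translate of a three-dimensional coordinate subspace.
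\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Part (a) is Proposition~\ref{prop_irrational}.

(b) Let $\T$ be an equitransitive unilateral tiling by parallel cubes of sizes $p<q=1$. The linear parts of its symmetries are signed permutation matrices. So the tiles form $N\le2^{d+1}d!$ orbits under the translations of $\T$, and these translations form a lattice. Its non-zero vectors have length at least $1$, and its determinant lies in $[1,N]$. Take a reduced basis $B$ and representatives $x_j\in B[0,1]^d$. Then $B$, $B^{-1}$, the number $r$, and the vectors $m$ of the central tiles are bounded in terms of $d$ alone.

Consider the equations defining variations, together with $s_j=s_k$ for tiles of equal size. By these bounds they form one of finitely many homogeneous linear systems with integer coefficients. If the system determines the ratio of the two sizes, then $p/q$ is one of finitely many rational numbers.

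Otherwise the system has a solution $\omega'$ with two positive sizes in a different ratio. By Lemma~\ref{lem_deform} the data $\omega_t$ give tilings. They are unilateral for small $t$, since up to translation only finitely many pairs of tiles are close to each other, and none of them shares a facet at $t=0$. The ratio of the sizes is irrational for arbitrarily small $t$. By (a), $\T$ is a limit of copies of $\mathcal{R}_d(p_t,q_t)$ with $(p_t,q_t)\to(p,q)$. Hence it is a copy of $\mathcal{R}_d(p,q)$.

(c) A tiling with two sizes is locally finite, so Theorem~\ref{thm_main} applies. A stacking with only two sizes has constant steps or satisfies $\alpha=\beta=\frac12$. Thus $E_3\subseteq\left\{\frac12\right\}$, and Lemma~\ref{lem_stack} gives equality.
\end{proof}


\end{document}
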